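\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{The deformation theory of Calabi--Yau\\ varieties of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smooth proper variety with trivial canonical bundle and finite height, in characteristic $p>2$, lifts formally to the Witt vectors as soon as one of $p-2$ specified differentials in its slope spectral sequence vanishes. The dimension and the crystalline torsion are arbitrary, and the variety need not be ordinary. The proof computes the obstructions coming from the cotangent complex as periods of torsion classes, and extends the degeneration theorem of Fontaine--Messing and Kato to cohomology of arbitrary degree, under a finiteness condition in that degree.
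\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, let $W$ be its ring of Witt vectors, and put $W_n=W/p^n$. If $X_n$ is a smooth $W_n$-scheme with special fiber $X$, the extensions of its structure sheaf over $W_{n+1}$ form a gerbe. Its class lies in $\Ext^2(\bL_{X/k},\cO_X)=H^2(X,T_X)$ \cite{Ill71,Wise}. This locates the obstructions to lifting $X$ to characteristic zero, but gives no reason for them to vanish.

Over the complex numbers, a volume form supplies such a reason. Contraction with it embeds $H^2(X,T_X)$ in de Rham cohomology, which does not vary in families. This is the theorem of Bogomolov, Tian and Todorov. In mixed characteristic it is false: Hirokado found a Calabi--Yau threefold with no lifting at all \cite{Hir}. One expects the failure to be a supersingular phenomenon. Achinger and Zdanowicz conjectured that Frobenius split varieties with trivial canonical bundle are unobstructed over $W$ \cite[\S1]{AZ}. Such varieties lift to $W_2$, as do Calabi--Yau varieties of finite height \cite{Yob}, but the constructions stop there.

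Two kinds of results reach $W$. When crystalline cohomology is torsion free and the Hodge--de Rham spectral sequence degenerates, Brantner and Taelman proved unobstructedness \cite{BT}, following work of Schr\"oer \cite{Sch} and of Ekedahl and Shepherd-Barron \cite{ESB}. The degeneration holds for quasi-Frobenius split varieties by a theorem of Petrov \cite{Pet25}. Brantner and Taelman also constructed canonical liftings of ordinary Calabi--Yau varieties.

When there is torsion and the variety is not ordinary, one has to control the position of the torsion in the Hodge filtration of a lifting. The theory of Fontaine--Laffaille, Fontaine--Messing and Kato \cite{FL,FM,Kato} does this in cohomological degrees less than $p$. The obstructions live in the middle degree, so that theory applies only in small dimension. The restriction is real, since liftable varieties of dimension $p+1$ can have nondegenerate Hodge--de Rham spectral sequence \cite{Pet23}.

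In this paper we remove the restriction on the dimension, at the cost of one finiteness condition. We use only the first few steps of the Nygaard filtration. The divided Frobenius is not an isomorphism on these steps, but a dimension count shows that it still bounds their torsion, and a bound turns out to be enough. Several of the ideas have earlier sources. The use of cohomology classes to detect obstructions goes back to Bloch \cite{Bloch}. The relation between liftings and a truncated de Rham complex is due to Deligne and Illusie \cite[\S3]{DI}. The comparison of lengths comes from \cite{FL}, and counting dimensions of kernels of $\varphi-1$ comes from \cite{IR,Milne}.

We do not settle the lifting problem for all varieties of finite height. We do not know whether the finiteness condition can be dropped, and we exclude $p=2$.

\section{Summary of results}

Throughout, $p\geq3$ and $X$ is a smooth, proper, connected $k$-scheme of dimension $d\geq1$. When $\omega_X\cong\cO_X$, we say that $X$ has \emph{finite height} if $H^d(X,W\cO_X)$ is a free $W$-module of finite rank. If $H^1(X,\cO_X)=0$, this says that the Artin--Mazur formal group has finite height, and the Frobenius split varieties are those of height one.

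Our condition concerns the slope spectral sequence just below the middle degree.
\begin{itemize}
\item[$(\ast)$] For at least one integer $i$ with $1\leq i\leq p-2$, the differential
\[
H^{d-1-i}(X,W\Omega^i_X)\longrightarrow H^{d-1-i}(X,W\Omega^{i+1}_X)
\]
is zero.
\end{itemize}

\begin{theorem*}
Suppose that $X$ has trivial canonical bundle, has finite height, and satisfies $(\ast)$. Then $X$ lifts to a smooth proper formal scheme over $W$ with trivial canonical bundle. If $X$ is projective and $H^2(X,\cO_X)=0$, then it lifts to a smooth projective $W$-scheme.
\end{theorem*}

The differential in $(\ast)$ vanishes if either its source or its target is finitely generated over $W$. So a nonliftable variety of finite height would have to have $p-2$ consecutive nonzero differentials of the kind found on a supersingular K3 surface. In particular, we obtain the following.

\begin{corollary*}
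A variety with trivial canonical bundle and finite height lifts formally to $W$ if $H^{d-2}(X,W\Omega^1_X)$ is finitely generated. This includes Hodge--Witt varieties of every dimension. It also lifts, with no further condition, if $d\leq p$.
\end{corollary*}

Under the same hypotheses we determine exactly when the deformations are unobstructed.

\begin{theorem*}
Suppose that $X$ has trivial canonical bundle, has finite height, satisfies $(\ast)$, and has $H^1(X,\cO_X)=0$. Then its versal deformation ring is a power series ring over $W$ if and only if the torsion of $H^d_{\cris}(X/W)$ maps into the second step of the Hodge filtration of $H^d_{\dR}(X/k)$.
\end{theorem*}

These statements are proved in Section~\ref{sec:lift}. They rest on a degeneration theorem, proved in Section~\ref{sec:degen}, in which the canonical bundle plays no role.

\section{Review of crystalline cohomology}\label{sec:cris}

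We work with explicit complexes; see \cite[\S\S6--8]{BO} for the facts recalled here. Fix a finite ordered affine cover $\{U_\alpha\}$ of $X$. Choose smooth affine $p$-adic formal liftings $P_\alpha$ of the $U_\alpha$, each with a lifting of Frobenius. We take the cover fine enough that each $P_\alpha$ has \'etale coordinates.

For $U=U_{\alpha_0}\cap\dots\cap U_{\alpha_s}$, let $D$ be the $p$-completed divided power envelope of $U$ in $P=P_{\alpha_0}\times\dots\times P_{\alpha_s}$. Let $(K,\partial)$ be the total \v{C}ech complex of the de Rham complexes $\Omega^\bullet_D=D\otimes\Omega^\bullet_P$. Its terms have no $p$-torsion, it carries a semilinear Frobenius $\varphi$, and $H^m(K)=H^m_{\cris}(X/W)$.

Let $X_n$ be a flat lifting of $X$ to $W_n$, and write $X_r$ for its reduction modulo $p^r$. Identify each $P_\alpha\otimes W_n$ with the corresponding open subscheme of $X_n$. We obtain surjections $D\to\cO_{X_n}(U)$, whose kernels we denote by $J$. For $0\leq a\leq p-1$, let
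\[
G^a\subset K
\]
be the subcomplex with terms $J^{[a-q]}\Omega^q_D$. Here $J^{[c]}$ is the closed divided power ideal, and $J^{[c]}=D$ for $c\leq0$. When $n=1$ we write $N^a$ for $G^a$. It depends only on $X$ and the $P_\alpha$.

These complexes can be written in coordinates. Let $A=\cO_{P_{\alpha_0}}(U)$. Then $D$ is the completed divided power algebra $A\langle y\rangle$. Each variable $y_j$ is the difference between a coordinate on one of $P_{\alpha_1},\dots,P_{\alpha_s}$ and an element of $A$ that has the same image in $\cO_{X_n}(U)$. Since $p^{ne}/e!\in p^{nc}W$ whenever $e\geq c$ and $c\leq p-1$, we have
\begin{equation}\label{eq:J}
J^{[c]}=\Bigl\{\sum_\nu a_\nu y^{[\nu]} \;:\; a_\nu\in p^{n(c-|\nu|)}A\ \text{ for }|\nu|<c\Bigr\}\qquad(c\leq p-1).
\end{equation}
Comparing coefficients gives two inclusions:
\begin{align}
G^a\cap p^rK&\subset p^rN^a\qquad(r\leq n-1),\label{eq:incl1}\\
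G^2\cap pK&\subset pG^1.\label{eq:incl2}
\end{align}
The first uses $nc\geq r+c$ for $c\geq1$, and the second uses $2n\geq n+1$.

For $r\leq n$, let $F^a_r$ be the image of $G^a$ in $K/p^r$. By the filtered Poincar\'e lemma, the inclusion $F^a_r\subset K/p^r$ computes the map
\[
R\Gamma(X_r,\Omega^{\geq a}_{X_r/W_r})\longrightarrow R\Gamma(X_r,\Omega^\bullet_{X_r/W_r}).
\]
The complex $F^a_1$ is independent of the lifting. The quotient $K/G^1$ is the \v{C}ech complex of $\cO_{X_n}$. The resulting map $H^m(K)\to H^m(X_n,\cO_{X_n})$ is evaluation on the divided power thickening $X_n$, so it is independent of the identifications made above.

\section{Review of the slope spectral sequence}\label{sec:slope}

For $1\leq b\leq p-1$, the complex $N^b$ has finitely generated cohomology and contains $p^bK$. Frobenius is divisible by $p^b$ on it, and we put $\varphi_b=p^{-b}\varphi$. Let $H^\ast(X,\bZ_p(b))$ be the cohomology of the homotopy fiber of
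\[
\varphi_b-1:N^b\longrightarrow K,
\]
where $1$ denotes the inclusion. Under the comparison with the de Rham--Witt complex \cite{Ill79}, the complex $N^b$ is the $b$-th step of the Nygaard filtration \cite{Nyg}, \cite[\S8]{BLM}. Consequently \cite[\S8]{BMS},
\[
H^m(X,\bZ_p(b))=\varprojlim_r H^{m-b}(X,W_r\Omega^b_{X,\log}).
\]
We use the following part of the structure theory of Illusie and Raynaud.

\begin{theorem*}[{\cite[II.2--3, IV.3]{IR}}]
If the differential
\[
H^j(X,W\Omega^{b-1}_X)\longrightarrow H^j(X,W\Omega^b_X)
\]
is zero, then $H^{j+b}(X,\bZ_p(b))$ is a finitely generated $\bZ_p$-module. The differential is zero if its source or its target is finitely generated over $W$, and also if $j\leq1$.
\end{theorem*}

In their language, the connected part of $H^{j+b}(X,\bZ_p(b))$ has dimension equal to the domino number $T^{b-1,j}$. Thus $(\ast)$ implies that $H^d(X,\bZ_p(b))$ is finitely generated for some $b$ with $2\leq b\leq p-1$. This is the only way in which $(\ast)$ will be used.

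We also need a standard property of varieties of finite height.

\begin{lemma}\label{lem:surj}
If $\omega_X$ is trivial and $X$ has finite height, then $H^d(K)\to H^d(X_n,\cO_{X_n})$ is surjective for every lifting $X_n$.
\end{lemma}

Top cohomology commutes with base change, so by Nakayama's lemma we may take $n=1$. Put $M=H^d(X,W\cO_X)$, so that $M/VM=H^d(X,\cO_X)$. It is enough to show that the boundary map
\[
\delta:M\longrightarrow H^{d+1}(X,W\Omega^{\geq1}_X)
\]
vanishes. Its target is finitely generated, because $M$ and $H^{d+1}(K)$ are. Let $\Phi$ be the endomorphism of $W\Omega_X^{\geq1}$ given by $p^{q-1}F$ in degree $q$. The relation $F\mathrm{d}V=\mathrm{d}$ gives $\delta=\Phi^e\delta V^e$ for all $e$. Since $V$ is topologically nilpotent on the finite free module $M$, the image of $\delta$ is divisible by every power of $p$. Hence it is zero.\qed

\section{Degeneration in low weights}\label{sec:degen}

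In this section $X$ is any smooth proper variety with a lifting $X_n$. Fix integers $m$, $b$ and $r$ with $1\leq b\leq p-1$ and $1\leq r\leq n-1$. We write $\ell$ for length over $W$.

\begin{lemma}\label{lem:count}
If $H^m(X,\bZ_p(b))$ is finitely generated over $\bZ_p$, then
\[
\ell\bigl(H^m(N^b)[p^r]\bigr)\leq\ell\bigl(H^m(K)[p^r]\bigr).
\]
\end{lemma}

The kernel of $\varphi_b-1$ on $H^m(N^b)$ is a quotient of $H^m(X,\bZ_p(b))$, so its $p^r$-torsion is a finite group. Hence the additive map
\[
\varphi_b-1:H^m(N^b)[p^r]\longrightarrow H^m(K)[p^r]
\]
has finite fibers. Write both sides as sums of cyclic modules. Witt coordinates then identify each side with an affine space over $k$, of dimension equal to its length. Linear and Frobenius-semilinear maps are given by polynomials in $p$-power roots of these coordinates. After composing with a power of the Frobenius of the source, we therefore have a morphism of affine spaces with finite fibers on $k$-points. Since $k$ is algebraically closed, the inequality follows.\qed

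\medskip
Next we describe $N^b$ in terms of the Hodge filtration. Let $C=F^0\supset\dots\supset F^b$ be a filtered complex of $W_r$-modules. Following \cite{FL}, define $\overline C$ by the exact sequence
\[
0\longrightarrow\bigoplus_{a=1}^bF^a\longrightarrow\bigoplus_{a=0}^bF^a\longrightarrow\overline C\longrightarrow0,
\]
where $x\in F^a$ is sent to $(x,-px)\in F^{a-1}\oplus F^a$. This construction takes filtered quasi-isomorphisms to quasi-isomorphisms.

\begin{lemma}\label{lem:rees}
For the filtration $F^\bullet_r$ of $K/p^r$, there is an isomorphism of complexes $\overline{K/p^r}\cong N^b/p^rN^b$.
\end{lemma}

Send $x\in F^a_r$ to $p^{b-a}\tilde x$, where $\tilde x\in G^a$ is any lifting. This is well defined by \eqref{eq:incl1}, commutes with $\partial$, and respects the defining relations of $\overline{K/p^r}$.

Each term of $K/p^r$ is a direct sum of modules $(A/p^r)\,y^{[\nu]}\eta$, where $\eta$ runs through a basis of $q$-forms. Give this summand the weight $w=\min(b,q+|\nu|)$. By \eqref{eq:J}, the submodule $F^a_r$ is the sum of the summands of weight at least $a$, and the part of $N^b$ corresponding to a summand of weight $w$ is $p^{b-w}A\,y^{[\nu]}\eta$. Our map is therefore bijective on each summand.\qed

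\medskip
Call a filtered $W_r$-module \emph{filtered free} if it has a finite basis $(e_\alpha)$, with weights $w_\alpha$, such that $F^a$ is spanned by the $e_\alpha$ with $w_\alpha\geq a$. A filtered map $f$ between two such modules has a matrix $(f_{\beta\alpha})$ with $f_{\beta\alpha}=0$ for $w_\beta<w_\alpha$. The induced map $\overline f$ has matrix $(p^{w_\beta-w_\alpha}f_{\beta\alpha})$.

\begin{lemma}\label{lem:strict}
If $\ell(\im\overline f)\geq\ell(\im f)$, then $f$ is strict: $\im f\cap F^a=f(F^a)$ for all $a$.
\end{lemma}

Lift the matrix of $f$ to $W$, keeping the entries with $w_\beta<w_\alpha$ equal to zero. This also lifts $\overline f$ and $\gr f$. By the Smith normal form, the image of any matrix over $W$, reduced modulo $p^r$, has length
\[
\max_\mu\bigl(r\,|\mu|-v_p(\mu)\bigr),
\]
where $\mu$ runs over its minors, including the empty one, and $|\mu|$ is the size of the minor.

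Choose a minor of $\overline f$ attaining this maximum. It equals $p^e\mu$, where $\mu\neq0$ is the corresponding minor of $f$, and $e$ is the sum of the weights of its rows minus the sum of the weights of its columns. Some term in the expansion of $\mu$ is nonzero, so $e\geq0$. Moreover $\ell(\im\overline f)\leq\ell(\im f)-e$, so the hypothesis forces $e=0$. Every nonzero term of $\mu$ then involves only entries with $w_\beta=w_\alpha$. Thus $\mu$ is a minor of $\gr f$, and
\[
\ell(\im\gr f)\geq\ell(\im\overline f)\geq\ell(\im f).
\]
The inclusion $\im\gr f\subset\gr\im f$ is therefore an equality, which is strictness.\qed

\medskip
The graded pieces of $K/p^r=F^0_r\supset\dots\supset F^b_r\supset0$ are perfect over $W_r$. Taking successive cones, we find a bounded complex $C$ of filtered free modules that is filtered quasi-isomorphic to $K/p^r$. By Lemma~\ref{lem:rees}, $\overline C$ is quasi-isomorphic to $N^b/p^r$. Let $f:C^{m-1}\to C^m$ be the differential.

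Put $h_j=\rk H^j(K)$ and $\tau_j=\ell(H^j(K)[p^r])$. The universal coefficient sequence gives $\ell(H^j(C))=rh_j+\tau_j+\tau_{j+1}$. Therefore
\begin{align*}
\ell(\im f)&=\sum_{j<m}(-1)^{m-1-j}\bigl(\ell(C^j)-\ell(H^j(C))\bigr)\\
&=r\sum_{j<m}(-1)^{m-1-j}(\rk C^j-h_j)\;-\;\ell\bigl(H^m(K)[p^r]\bigr).
\end{align*}
The same formula holds for $\overline f$, with $N^b$ in place of $K$. The last sum does not change, since $\rk\overline C{}^j=\rk C^j$ and $N^b[1/p]=K[1/p]$. Lemma~\ref{lem:count} thus supplies the hypothesis of Lemma~\ref{lem:strict}. Strictness of $f$ says that $H^m(F^aC)\to H^m(C)$ is injective for every $a$. We have proved the following.

\begin{theorem}\label{thm:degen}
Let $X_n$ be smooth and proper over $W_n$, with special fiber $X$ of any dimension. Suppose that $H^m(X,\bZ_p(b))$ is finitely generated over $\bZ_p$, where $1\leq b\leq p-1$. Then
\[
H^m(X_r,\Omega^{\geq a}_{X_r/W_r})\longrightarrow H^m_{\dR}(X_r/W_r)
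\]
is injective for all $a\leq b$ and all $r\leq n-1$.
\end{theorem}

\section{Liftings and their periods}\label{sec:periods}

From now on $X$ has trivial canonical bundle and finite height. Fix an isomorphism $t_1:H^d(X,\cO_X)\to k$.

\begin{definition}
An \emph{orientation} of a lifting $X_n$ is a linear map $t_n:H^d(X_n,\cO_{X_n})\to W_n$ that lifts $t_1$. The \emph{period} of an oriented lifting is the composition
\[
\kappa_n:H^d(K)\longrightarrow H^d(X_n,\cO_{X_n})\xrightarrow{\ t_n\ }W_n.
\]
An \emph{oriented extension} of $(X_n,t_n)$ is an oriented lifting $(X_{n+1},t_{n+1})$ that reduces to it.
\end{definition}

By Grothendieck duality, an orientation is a trivialization of $\omega_{X_n/W_n}$ that lifts a fixed trivialization of $\omega_X$. The period of an oriented extension reduces to $\kappa_n$ modulo $p^n$.

Let $(X_n,t_n)$ be an oriented lifting. Put
\[
E=K/(G^2+pG^1),\qquad L=G^1/(G^2+pG^1).
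\]
The complex $E$ is killed by $p^{n+1}$, and $E/L$ is the \v{C}ech complex of $\cO_{X_n}$. Write
\[
\tau:H^d(E)\longrightarrow W_n
\]
for the map induced by $t_n$.

By \eqref{eq:J}, the module $J/J^{[2]}$ is free over $\cO_{X_n}(U)$ on $p^n$ and the $y_j$. It is therefore the conormal module of $X_n|_U$ in $P$. The complex $L$ is assembled from the two-term complexes
\[
J/(J^{[2]}+pJ)\longrightarrow\Omega^1_P\otimes\cO_X(U),
\]
so it computes the cohomology of
\[
\cL=\bL_{X_n/W}\otimes^{L}_{\cO_{X_n}}\cO_X[-1].
\]
The element $p^n\in J$ defines a map $\iota:\cO_X\to\cL$.

\begin{proposition}\label{prop:period}
Every linear map $\lambda:H^d(E)\to W_{n+1}$ that lifts $\tau$ comes from an oriented extension of $(X_n,t_n)$, in the sense that the period of the extension is the composition of $\lambda$ with $H^d(K)\to H^d(E)$.
\end{proposition}

On the image of $H^d(X,\cL)$, the map $\lambda$ takes values in $p^nW_{n+1}\cong k$. Since $\omega_X$ is trivial, Serre duality provides a morphism $\rho:\cL\to\cO_X$ in the derived category of $X$ such that the restriction of $\lambda$ to $H^d(X,\cL)$ is $p^n\,t_1\circ H^d(\rho)$.

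The composition $\rho\iota$ is a scalar, and we claim that it is $1$. Multiplication by $p^n$ on $E$ factors as the projection to the \v{C}ech complex of $\cO_X$, followed by $\iota$. By Lemma~\ref{lem:surj} there is an $x\in H^d(E)$ whose image $\bar x\in H^d(X,\cO_X)$ is nonzero. Then
\[
p^n\,t_1(\rho\iota\,\bar x)=\lambda(p^nx)=p^n\,t_1(\bar x),
\]
which proves the claim.

The group $\Hom(\cL,\cO_X)=\Ext^1(\bL_{X_n/W},\cO_X)$ classifies square-zero extensions of sheaves of $W$-algebras
\[
0\longrightarrow\cO_X\longrightarrow\cO'\longrightarrow\cO_{X_n}\longrightarrow0;
\]
see \cite[III.1.2.3]{Ill71} or \cite[\S\S7,\,9]{Wise}. The class of an extension is computed by lifting the maps $\cO_{P_\alpha}\to\cO_{X_n}$ to $\cO'$ and restricting to the conormal modules. Take the extension with class $\rho$. Because $\rho\iota=1$, the element $p^n\in\cO'$ is the generator $1$ of the ideal $\cO_X$. By the local criterion for flatness, $\cO'$ is the structure sheaf of a flat lifting $X_{n+1}$.

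The lifted maps extend to divided power homomorphisms $D\to\cO'(U)$. These kill $J^{[2]}+pJ$, by \eqref{eq:J}. They therefore define a map from $E$ to the \v{C}ech complex of $\cO'$, which induces $\rho$ on $L$ and the identity on $E/L$. We obtain an exact sequence
\[
H^d(X,\cL)\longrightarrow H^d(E)\oplus H^d(X,\cO_X)\longrightarrow H^d(X_{n+1},\cO')\longrightarrow0,
\]
where the second component of the first map is $-H^d(\rho)$. Surjectivity on the right holds already on the summand $H^d(E)$, by Lemma~\ref{lem:surj}. The map $(\lambda,p^nt_1)$ kills the image of $H^d(X,\cL)$, so it descends to a map
\[
t_{n+1}:H^d(X_{n+1},\cO')\longrightarrow W_{n+1}.
\]
It lifts $t_n$ because $\lambda$ lifts $\tau$, and its period is the one required.\qed

\medskip
For $n=1$ this recovers the liftings modulo $p^2$ of \cite{Yob,AZ}, in the form that we need.

\begin{lemma}\label{lem:start}
There is an oriented lifting $X_2$ whose period kills the torsion of $H^d(K)$.
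\end{lemma}

The liftings of Frobenius give divided power homomorphisms $D\to W\cO_X(U)$, which induce the natural map from $H^d(K)$ to $M=H^d(X,W\cO_X)$. For $n=1$ they carry $J$ into $VW\cO_X$. We have $(Vx)^{[e]}=(p^{e-1}/e!)\,V(x^e)$ and $Vx\cdot Vx'=pV(xx')$. Since $p\geq3$, it follows that $J^{[2]}+pJ$ is carried into $pVW\cO_X$. We obtain a map $H^d(E)\to M/pVM$.

As $M$ is free, the map $M\to M/VM\xrightarrow{t_1}k$ lifts to a linear map $u:M\to W$. Then $u(VM)\subset pW$, so $u$ induces a map $M/pVM\to W_2$. Apply Proposition~\ref{prop:period} to the composition $H^d(E)\to M/pVM\to W_2$. The resulting period factors through the torsion free module $M$.\qed

\section{The obstruction to extending a lifting}\label{sec:obs}

Assume now that $(\ast)$ holds. By Theorem~\ref{thm:degen} and Section~\ref{sec:slope}, for every lifting $X_n$ the map
\begin{equation}\label{eq:inj}
H^d(F^2_r)\longrightarrow H^d(K/p^r)\quad\text{is injective for }1\leq r\leq n-1.
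\end{equation}

Let $T$ be the torsion submodule of $H^d(K)$, and let $Q$ be the quotient of $H^d(K/p)$ by the image of $H^d(F^2_1)$. Neither depends on a lifting. Choose a decomposition of $T$ into nonzero cyclic modules $W\theta_j$ with the following property: the nonzero images of the $\theta_j$ in $Q$ are linearly independent. To find one, list any cyclic generators by increasing order. Whenever the image of a generator is a combination of the images of earlier generators, subtract a corresponding combination of those generators from it. This preserves its order and the direct sum decomposition.

Let $\Theta\subset T$ be the submodule generated by the $\theta_j$ with nonzero image in $Q$. By construction, $\Theta/p\Theta\to Q$ is injective.

\begin{definition}
An oriented lifting $X_n$, with $n\geq2$, is \emph{normalized} if
\[
\kappa_n(\Theta)=0\qquad\text{and}\qquad\kappa_n(T)\subset p^2W_n.
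\]
\end{definition}

The periods of the elements of $\Theta$ can be adjusted by changing the lifting. The periods of the other torsion classes cannot, and we control them by means of \eqref{eq:inj}.

\begin{lemma}\label{lem:kill}
The period of a normalized lifting kills $T[p]$.
\end{lemma}

For $e\geq1$, put $T_e=T[p]\cap p^{e-1}T$. If $e\geq n-1$, then $\kappa_n(T_e)\subset p^{e+1}W_n=0$. We proceed by descending induction. Let $1\leq e\leq n-2$, and suppose that $\kappa_n(T_{e+1})=0$. The module $T_e$ is generated by $T_{e+1}$ and the elements $p^{e-1}\theta_j$ with $\theta_j$ of order $p^e$. If $\theta_j\in\Theta$ there is nothing to prove, so we may assume that $\theta_j$ maps to zero in $Q$.

Then $\theta_j$ is represented by a cocycle $\theta\in G^2+pK$. The reduction of $p^e\theta$ modulo $p^{e+1}$ is a cocycle of $F^2_{e+1}$, and it is a coboundary in $K/p^{e+1}$. Since $e+1\leq n-1$, it follows from \eqref{eq:inj} that
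\[
p^e\theta=\partial\eta+p^{e+1}v
\]
for some $\eta\in G^2$ and $v\in K$. As the terms of $K$ are torsion free, $v$ is a cocycle. Its class is killed by $p^{e+1}$, so the class of $p^ev$ lies in $T_{e+1}$.

Now $\partial\eta\in G^2\cap pK$. By \eqref{eq:incl2},
\[
p^{e-1}\theta-p^ev=\partial\eta/p\in G^1.
\]
The period vanishes on cocycles of $G^1$. Hence $\kappa_n(p^{e-1}\theta_j)=\kappa_n(p^e[v])=0$.\qed

\begin{proposition}\label{prop:step}
Every normalized lifting has a normalized oriented extension.
\end{proposition}

Let $H$ be the quotient of $H^d(E)$ by the image of $\Theta$. Then $\tau$ descends to $H$. By Proposition~\ref{prop:period}, it is enough to lift $\tau:H\to W_n$ to a map $H\to W_{n+1}$. The second condition in the definition of a normalized lifting is inherited from $X_n$.

The module $H$ is a finite sum of cyclic $W_{n+1}$-modules. Checking on each summand, we see that $\tau$ lifts if and only if it kills $H[p]$. Let a cochain $x\in K^d$ represent an element of $H[p]$. Then
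\[
px=\theta+\partial y+g_2+pg_1,
\]
where $\theta$ is a cocycle with class in $\Theta$, and where $y\in K$, $g_2\in G^2$ and $g_1\in G^1$.

Modulo $p$, the cochain $g_2$ is a cocycle of $F^2_1$ cohomologous to $-\theta$. So $\theta$ maps to zero in $Q$, and its class lies in $p\Theta$. After changing $y$, we may write $\theta=p\theta'$, where $\theta'$ is a cocycle with class in $\Theta$.

Now $g_2$ is a coboundary modulo $p$. By \eqref{eq:inj} with $r=1$, there is an $h\in G^2$ such that $g_2-\partial h\in G^2\cap pK$. This intersection is contained in $pG^1$, by \eqref{eq:incl2}. Therefore
\[
px=p\theta'+\partial(y+h)+pg
\]
for some $g\in G^1$. It follows that $z=\partial(y+h)/p$ is a cocycle of $K$ with class in $T[p]$, and that $x=\theta'+z+g$. Thus
\[
\tau(x)=\kappa_n([\theta'])+\kappa_n([z]).
\]
The first term vanishes because the lifting is normalized, and the second vanishes by Lemma~\ref{lem:kill}.\qed

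\section{Deformation to characteristic zero}\label{sec:lift}

The lifting $X_2$ of Lemma~\ref{lem:start} is normalized. Applying Proposition~\ref{prop:step} repeatedly, we obtain a compatible system of oriented liftings. If $H^2(X,\cO_X)=0$, then an ample line bundle on $X$ extends along this system, and Grothendieck's existence theorem applies. This proves the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth proper variety over an algebraically closed field of characteristic $p\geq3$. Suppose that $X$ has trivial canonical bundle, has finite height, and satisfies $(\ast)$. Then $X$ lifts to a smooth proper formal scheme over $W$ with trivial canonical bundle. If $X$ is projective and $H^2(X,\cO_X)=0$, this formal scheme is the completion of a smooth projective $W$-scheme.
\end{theorem}

The corollary stated in Section~2 follows from the theorem quoted in Section~\ref{sec:slope}. For its first assertion take $i=1$, and when $d\leq p$ take $i=\max(1,d-2)$.

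If we allow ramification, the hypotheses need only hold for a deformation of the given variety.

\begin{corollary*}
Let $Y$ be a smooth projective $k$-variety with $H^2(Y,\cO_Y)=0$. Suppose that $Y$ has a smooth projective deformation over $k[[t]]$ whose geometric generic fiber satisfies the hypotheses of Theorem~\ref{thm:main}. Then $Y$ lifts to a smooth projective scheme over a discrete valuation ring that is finite and flat over $W$.
\end{corollary*}

Embed the family in a projective space by a line bundle with no higher cohomology on the fibers. By semicontinuity, $H^2(\cO)$ vanishes on the geometric generic fiber. Hence the line bundle and its sections extend to the lifting given by Theorem~\ref{thm:main}. The Hilbert point of the generic fiber therefore lies in the closure of the characteristic zero fiber of the Hilbert scheme over $W$. So does its specialization, the Hilbert point of $Y$. This closure is flat and of finite type over $W$, so each of its $k$-points lifts to a ring of the required kind.\qed

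\medskip
It remains to decide when the deformations are unobstructed. Keep the hypotheses of Theorem~\ref{thm:main}, and suppose that $H^1(X,\cO_X)=0$. By Serre duality $H^{d-1}(X,\cO_X)=0$. Hence $H^d(X_n,\cO_{X_n})$ is free of rank one for every lifting, and an orientation of $X_n$ extends to every lifting of $X_n$ to $W_{n+1}$. Write the versal deformation ring as
\[
R=W[[s_1,\dots,s_h]]/\mathfrak a,\qquad\mathfrak a\subset(p)+(s_1,\dots,s_h)^2.
\]

Suppose first that $T\to Q$ is zero, so that $\Theta=0$. Every lifting $X_n$ of the scheme $X_2$ of Lemma~\ref{lem:start} is then normalized, once it is compatibly oriented. So it extends to $W_{n+1}$. Let $c_2\in(pW_2)^h$ be a point of $R$ that induces $X_2$.

We claim that every $c_n\in(pW_n)^h$ lifting $c_2$ is a point of $R$. Indeed, if $c_n$ is a point of $R$, then by versality some lifting $c_{n+1}$ of it is a point of $R$. The partial derivatives of the elements of $\mathfrak a$ lie in $(p,s_1,\dots,s_h)$. Each element of $\mathfrak a$ therefore takes the same value in $W_{n+1}$ on all liftings of $c_n$, so they are all points of $R$. The claim follows by induction. Thus $\mathfrak a$ vanishes on a coset of $p^2W^h$, and $\mathfrak a=0$.

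Suppose instead that some $\theta\in T$ has nonzero image in $Q$. Take $n=1$ in Section~\ref{sec:periods}. The complex $E$ maps to $(K/p)/F^2_1$, whose $d$-th cohomology is a $k$-vector space containing $Q$. Hence there is a linear map $H^d(E)\to k$ that is nonzero on $\theta$. Add $p$ times this map to the functional used in Lemma~\ref{lem:start}. Proposition~\ref{prop:period} then gives an oriented lifting $X_2'$ with $\kappa_2(\theta)\neq0$. If $R$ were a power series ring, $X_2'$ would extend to a compatible system of oriented liftings. Their periods would define a linear map $H^d(K)\to W$ that is nonzero on the torsion element $\theta$, which is impossible. We have proved the following.

\begin{theorem}
Let $X$ be as in Theorem~\ref{thm:main}, with $H^1(X,\cO_X)=0$. The deformations of $X$ over $W$ are unobstructed if and only if the torsion of $H^d_{\cris}(X/W)$ maps into the image of $H^d(X,\Omega^{\geq2}_X)$ in $H^d_{\dR}(X/k)$.
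\end{theorem}

\end{document}
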